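# Sympathetic cooling below the Landau velocity and below the temperature of the condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impurity atoms that move through a Bose–Einstein condensate more slowly than sound emit no phonons, which limits sympathetic cooling. We show that a spatially uniform force removes this limit, and we find the limit that replaces it. If impurities of mass $m$ are pushed to the sound velocity $c$ in six directions in turn, their kinetic temperature falls to order $mc^2[(t_*/t)^{2/3}+(T/mc^2)^2]$. Here $t_*$ is a collision time and $T$ is the condensate temperature. The impurity temperature thus tends to zero at $T=0$ and ends far below $T$ when $T\ll mc^2$. No uniform force does better by more than a constant factor, up to times exponentially large in $mc^2/T$. We prove both statements for the one-phonon Boltzmann equation, with the full Bogoliubov spectrum and any mass ratio.

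---

A Bose–Einstein condensate is a natural coolant for atoms that cannot be cooled on their own, but it is also a superfluid. Timmermans and Côté [1] pointed out the conflict: an impurity slower than $c$ cannot emit a phonon, so even a condensate at $T=0$ leaves the impurities with energies of order $mc^2$. The suppression of scattering has been observed [2]. Later work showed that relaxation times diverge at the threshold [3], and that heavy impurities stall in a shell of momenta until two-phonon processes bring them to the temperature $T$ [4].

The known ways around the limit give up free motion. A tightly trapped atom can radiate at any speed [5]. In an optical lattice, momentum-selective Raman pulses modeled on subrecoil laser cooling [6] produce a momentum peak that is much colder than the condensate, with a temperature falling as $1/t$ [7]. For free impurities, an applied force has been studied as a transport problem [8]. In semiconductors, a static field is known to be able to cool electrons that emit optical phonons above a threshold [9].

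In this letter, we determine how far and how fast a condensate can cool free impurities under a uniform force with arbitrary time dependence. We borrow from Refs. [6,7] the idea of collecting atoms at one velocity that does not scatter. Here the Landau threshold itself selects that velocity, so neither a lattice nor a velocity-selective field is needed. We bound the variance of the whole distribution, not only the width of a peak, and we prove a matching bound for all uniform forces. To our knowledge, both bounds are new.

The mechanism follows from kinematics. We set $\hbar=k_B=1$ and write the impurity velocity relative to the condensate as $\mathbf v=\mathbf w+\mathbf u(t)$, where $m\dot{\mathbf u}$ is the applied force. Then $\mathbf w$ changes only in collisions. Emission of a phonon of momentum $\mathbf q$ and energy $\omega\ge cq$ lowers $mv^2/2$ by $\omega$, so that

$$\Delta(mw^2/2)=-(\omega-\mathbf u\cdot\mathbf q)\le 0\qquad\text{if } |\mathbf u|\le c. \tag{1}$$

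The atoms that cannot emit fill the ball $|\mathbf w+\mathbf u|\le c$. For $|\mathbf u|=c$, the surface of this ball passes through $\mathbf w=0$, and the balls for the six coordinate directions share only that point. An atom at a small speed $w$ emits at a rate proportional to $w^3$, which suggests $w\propto t^{-1/3}$. A thermal phonon carries momentum of order $T/c$, which suggests a final energy $(T/c)^2/m$.

To make these estimates precise, we use the model of Ref. [1], with the thermal one-phonon terms of Ref. [4]. We assume that (1) the condensate is homogeneous and stays at temperature $T$, (2) the impurities are non-degenerate and do not collide with each other, and (3) the golden rule applies at the instantaneous velocity.

Let $m_B$ and $n_B$ be the boson mass and density, $a_{IB}$ the impurity–boson scattering length, and $r=m/m_B$. We measure velocity in units of $c$, momentum in $mc$, energy in $mc^2$, and time in

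$$t_*=\left[\pi n_Ba_{IB}^2\,c\,r(1+r)^2\right]^{-1}. \tag{2}$$

Put $\theta=T/mc^2$ and

$$\omega=q\sqrt{1+r^2q^2/4},\quad N=\frac1{e^{\omega/\theta}-1},\quad \rho=\frac{q^3}{\omega},\quad g_\pm=\frac\omega q\pm\frac q2 .$$

The rates for emission ($+$, $\mathbf v\to\mathbf v-\mathbf q$) and absorption ($-$, $\mathbf v\to\mathbf v+\mathbf q$) are

$$dR_\pm=\frac{q^2}{2\pi\omega}\left(N+\tfrac12\pm\tfrac12\right)\delta\!\left(\omega\pm\tfrac{q^2}{2}-\mathbf v\cdot\mathbf q\right)d^3q=\frac{\rho\left(N+\tfrac12\pm\tfrac12\right)}{2\pi v}\,dq\,d\varphi . \tag{3}$$

In the last form, $\varphi$ is the azimuth of $\mathbf q$ about $\mathbf v$. The polar angle $\alpha$ is fixed by $\cos\alpha=g_\pm(q)/v$, so a process is allowed when $|g_\pm(q)|\le v$. At the single point $v=0$ we set the rates to zero. We call the terms proportional to $N$ thermal and the remaining term spontaneous.

Let $R(\mathbf v,S)$ be the total rate from $\mathbf v$ into a set $S$ of final velocities. The Boltzmann equation states that $d\langle F\rangle/dt=\langle\mathcal LF\rangle$ for functions $F$ of $\mathbf w$, with

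$$\mathcal LF(\mathbf w)=\int R(\mathbf w+\mathbf u,d\mathbf v')\,[F(\mathbf v'-\mathbf u)-F(\mathbf w)]. \tag{4}$$

It describes a Markov jump process. The impurity temperature is $T_I=mc^2\Theta$, where $\Theta=\frac13\langle|\mathbf w-\langle\mathbf w\rangle|^2\rangle$.

Below, $A,b,p,\kappa,\theta_0$ and $C$ are positive constants that depend only on $r$, and $C$ may change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if this holds in both directions. We take $0\le\theta\le\theta_0$, with $\theta_0$ small.

**Our first result is that pulses of amplitude $c$ cool past the Landau limit.** Let $\mathbf n_1,\dots,\mathbf n_6$ be the directions $\pm\hat{\mathbf x},\pm\hat{\mathbf y},\pm\hat{\mathbf z}$. Cycle $k=0,1,\dots$ starts at time $t_k$, with $t_0=0$ and $t_k\to\infty$, and consists of six pulses of length $\tau_k$. In the $j$th pulse, $\mathbf u=\chi(t)\mathbf n_j$. The shape $0\le\chi\le1$ is arbitrary, except that $\chi=1$ for at least half of the pulse. If

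$$\tau_k\le\min\{\theta^{-3},\,1+t_k/A\}, \tag{5}$$

then for every initial distribution and all $t\ge0$,

$$\Theta(t)\lesssim\frac{1+\langle w^2\rangle_{t=0}}{(1+t)^{2/3}}+\theta^2 . \tag{6}$$

Any periodic sequence with $\tau_k\le1$ satisfies Eq. (5).

**Our second result is that this law is optimal.** Let $\mathbf u(t)$ be any locally bounded drive, of any amplitude. Let $1\le t\le e^{b/\theta}$, with no upper limit if $\theta=0$, and put $\delta=\max\{t^{-1/3},\theta\}$. Then for every initial distribution and every ball $B$ of radius $\delta$,

$$\Pr[\mathbf w(t)\notin B]\ge p\,\Pr[\mathbf w(0)\notin B]. \tag{7}$$

For example, a Maxwellian with $\Theta(0)\ge\delta^2$ has at least $80\%$ of its atoms outside any such ball. Centering $B$ at $\langle\mathbf w(t)\rangle$ gives $\Theta(t)\ge p\delta^2/4$. Together, Eqs. (6) and (7) fix the lowest reachable temperature at order $t^{-2/3}+\theta^2$.

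We begin the derivation with two estimates of the rates. Let $\varepsilon=\max(v-1,0)$. The function $g_+$ is increasing and convex, and $1+q/2\le g_+\le1+(1+r)q/2$. Emission is therefore allowed for $q\le q_m$, where $2\varepsilon/(1+r)\le q_m\le2\varepsilon$. The function $\rho\asymp q^2/(1+q)$ is increasing, while $\rho/q^2\le1$ is decreasing. The spontaneous rate is thus

$$\Gamma(v)=\frac1v\int_0^{q_m}\rho\,dq\asymp\frac{\varepsilon^3}{(1+\varepsilon)^2}. \tag{8}$$

For the thermal terms and any fixed $0<q_0\le1$, we have, uniformly in $\mathbf v$,

$$\int q^j\,dR_{\rm th}\lesssim\theta^{3+j}\quad(j=0,1,2),\qquad \int_{q>q_0}dR_{\rm th}\lesssim e^{-q_0/2\theta}. \tag{9}$$

For $v\ge1/2$, this follows from $\rho\le q^2$ and $\omega\ge q$. For $v<1/2$, only absorption occurs, and $g_-\ge1-q/2$ forces $q>1$. We must still control the factor $1/v$. If $r\ge1$, then $g_-\ge1/(1+q)$, so $1/v\le1+q$ for every allowed $q$. If $r<1$, then $g_-'\le-(1-r)/2$, so the allowed $q$ fill an interval of length at most $4v/(1-r)$. In both cases all the integrals are $\lesssim e^{-1/2\theta}$, which proves Eq. (9).

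The process is also well defined for every locally bounded drive. An emission can raise $w^2$ only if $q\lesssim|\mathbf u|$. With Eq. (9), this bounds $\mathcal Lw^2$ by a multiple of $1+w^2$ on finite time intervals, which excludes infinitely many jumps in finite time.

We now prove Eq. (6), first at $\theta=0$. Let $D$ be the mean rate at which an atom of given velocity loses $w^2$. Put $M=\int q\,dR_+$ and $s=1-\mathbf u\cdot\hat{\mathbf v}\in[0,2]$. We claim that

$$D\gtrsim\varepsilon^2\Gamma,\qquad D\gtrsim(\varepsilon+s)M. \tag{10}$$

By Eq. (1), the loss in one emission, averaged over $\varphi$, is $2[\omega-(1-s)q\cos\alpha]$. The bracket is at least $\omega(1-\cos\alpha)$. It is also at least $sq/2$, as one sees by treating $s\le1$ and $s>1$ separately. The second bound gives $D\ge sM$.

To use the first bound, consider $q_m/4\le q\le q_m/2$. This window carries at least $1/64$ of the rate $\Gamma$. Inside it, convexity gives $g_+\le1+\varepsilon/2$, so that $1-\cos\alpha\ge\varepsilon/[2(1+\varepsilon)]$. Also $\omega\gtrsim\varepsilon(1+\varepsilon)$ there. Hence $D\gtrsim\varepsilon^2\Gamma$. Since $M\le2\varepsilon\Gamma$, both parts of Eq. (10) follow.

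An atom might conceivably move sideways during one pulse, lose little energy, and so evade the next pulse. To exclude this, we use the monotonicity familiar from cyclic projections onto convex sets [10]. For a pulse along $\mathbf n$, define

$$\Lambda=\{\mathbf x:\ |\mathbf x|\le1,\ |\mathbf x+\mathbf n|\le1\}.$$

Every $\mathbf x\in\Lambda$ has $|\mathbf x+\mathbf u|\le1$ throughout the pulse. Equation (1), with $\mathbf u+\mathbf x$ in place of $\mathbf u$, then shows that $|\mathbf w-\mathbf x|$ never increases. The distance $d(\mathbf w)$ from $\mathbf w$ to $\Lambda$ satisfies

$$d(\mathbf w)\le\varepsilon+2s\qquad\text{whenever } v>1. \tag{11}$$

To see this, write $\mathbf w=(1+\varepsilon)\hat{\mathbf v}-\chi\mathbf n$. If $\mathbf n\cdot\hat{\mathbf v}\ge1/2$, the point $\hat{\mathbf v}-\mathbf n$ lies in $\Lambda$, within $\varepsilon+1-\chi\le\varepsilon+s$ of $\mathbf w$. Otherwise $s\ge1/2$, and the point $0\in\Lambda$ lies within $\varepsilon+\sqrt{2s}\le\varepsilon+2s$ of $\mathbf w$.

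Let $\mathbf w_0,\dots,\mathbf w_L$ be the successive values of $\mathbf w$ in any part of one pulse, and let $q_i=|\mathbf w_{i+1}-\mathbf w_i|$. All values from $\mathbf w_i$ onward lie in one ball of radius $d(\mathbf w_i)$. Therefore

$$|\mathbf w_0-\mathbf w_L|^2=\sum_{i<L}\left(|\mathbf w_i-\mathbf w_L|^2-|\mathbf w_{i+1}-\mathbf w_L|^2\right)\le4\sum_{i<L}q_i\,d(\mathbf w_i).$$

The mean of the right side is $4\int\langle Md\rangle dt$. By Eqs. (10) and (11), this is $\lesssim\int\langle D\rangle dt$. Let $\Delta$ be the integral of $\langle D\rangle$ over cycle $k$. Adding at most six displacements, we find for every $t$ in this cycle

$$\langle|\mathbf w(t)-\mathbf w(t_k)|^2\rangle\lesssim\Delta. \tag{12}$$

Now choose a scale $a$ with $\theta\le a\le1$, $a>0$ and $\tau_ka^3\le1$. Equations (8) and (10) give $\varepsilon^2\le a^2+CD/a^3$. While $\chi=1$ in the $j$th pulse, we have $\varepsilon\ge\mathbf n_j\cdot\mathbf w(t)$. Writing $[\,\cdot\,]_+$ for the positive part, we get

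$$[\mathbf n_j\cdot\mathbf w(t_k)]_+^2\le2a^2+CD/a^3+2|\mathbf w(t)-\mathbf w(t_k)|^2 .$$

We average over the atoms and over the times at which $\chi=1$, and then sum over $j$. The left sides add up to $y_k=\langle w^2(t_k)\rangle$. With Eq. (12), we obtain $y_k\le12a^2+C\Delta/(\tau_ka^3)$, or

$$\Delta\ge C^{-1}\tau_ka^3\,(y_k-12a^2). \tag{13}$$

At $\theta>0$, Eq. (9) lets us generate the thermal jumps from an independent Poisson clock of rate $C\theta^3$, accepting each tick with the appropriate probability. Since $\tau_k\theta^3\le1$, the clock stays silent for the whole cycle with probability $\gtrsim1$. In that event the atom follows the $\theta=0$ process. In any event, spontaneous emission never raises $w^2$. The mean loss by spontaneous emission therefore still obeys Eq. (13), with a larger $C$.

A thermal jump changes $w^2$ by at most $2wq+q^2$. By Eq. (9), such jumps raise $y=\langle w^2\rangle$ at a rate $\lesssim\theta^4(\sqrt y+\theta)$. In particular, $\sqrt{y+\theta^2}$ grows by at most $C\theta$ within a cycle. The total heating in the cycle is then $\lesssim\tau_ka^4(\sqrt{y_k}+a)$. We use $a\sqrt{y_k}\le\lambda y_k+a^2/4\lambda$, with a small constant $\lambda$, and combine heating and cooling. For some $\kappa\le1$,

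$$y_{k+1}\le(1-\kappa\tau_ka^3)\,y_k+C\tau_ka^5. \tag{14}$$

We set $A=8/\kappa$ and $\bar a_k=(1+t_k/A)^{-1/3}$, and take $a=a_k=\max\{\bar a_k,\theta\}$. Equation (5) says exactly that $\tau_ka_k^3\le1$. Since $(1+x)^{-2/3}\ge1-2x/3$,

$$\bar a_{k+1}^2\ge\bar a_k^2\left(1-\tfrac\kappa2\tau_k\bar a_k^3\right).$$

The same inequality holds for $a_k$, because either $a_k=\bar a_k$ or $a_k=a_{k+1}=\theta$. Induction in Eq. (14) now gives

$$y_k\le y_0\,\bar a_k^2+(2C/\kappa)\,a_k^2 .$$

Within a cycle, $\sqrt{y+\theta^2}$ grows by at most $C\theta$, and $1+t$ changes by a bounded factor. Since $\Theta\le y/3$, this proves Eq. (6).

We turn to Eq. (7). The idea is that atoms which reach $B$ also reach its surroundings, where they scatter about as slowly as they do in $B$. Let $B'$ be the concentric ball of radius $11\delta$, take both balls closed, and put $S=B'\setminus B$. Let $\Gamma_{\rm tot}$ be the total scattering rate. We show below that, wherever the balls are placed in $\mathbf v$ space,

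$$R(\mathbf v,B)\le C_1R(\mathbf v,S)+\eta\qquad(\mathbf v\notin B'), \tag{15}$$

$$\Gamma_{\rm tot}(\mathbf v')\le C_2R(\mathbf v,B^c)+\eta\qquad(\mathbf v\in B,\ \mathbf v'\in B'). \tag{16}$$

Here $\eta=C_3/t$, and $C_1,C_2,C_3$ depend only on $r$. The drive only translates the balls, so these inequalities hold at every time $\sigma\in[0,t]$.

Let $\gamma(\sigma)$ be the supremum of $\Gamma_{\rm tot}$ over $B'$ at time $\sigma$. By Eq. (16), every atom in $B$ leaves it at a rate of at least $\nu(\sigma)=[\gamma(\sigma)-\eta]_+/C_2$. Put $H=C_2+C_3$, and let $\sigma_0\ge0$ be the earliest time with $\int_{\sigma_0}^t\gamma\le H$. For $\sigma_0\le\sigma\le t$, define

$$F(\sigma,\mathbf w)=\begin{cases}\exp\left(-\int_\sigma^t\gamma\right), & \mathbf w\in S,\\[2pt] \beta(\sigma), & \mathbf w\notin B',\\[2pt] \beta(\sigma)\,[1-E(\sigma)], & \mathbf w\in B,\end{cases} \tag{17}$$

where

$$\beta(\sigma)=\frac{e^{-H-\eta(t-\sigma)}}{1+C_1},\qquad E(\sigma)=\exp\left(-\int_\sigma^t\nu\right).$$

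Note that $F\ge0$ everywhere and $F\ge(1+C_1)\beta$ on $S$. In each region, $(\partial_\sigma+\mathcal L)F\ge0$:

- On $S$, we have $\partial_\sigma F=\gamma F$ and $\mathcal LF\ge-\gamma F$.
- Outside $B'$, we have $\partial_\sigma F=\eta\beta$, and Eq. (15) gives $\mathcal LF\ge\beta[C_1R(\mathbf v,S)-R(\mathbf v,B)]\ge-\eta\beta$.
- In $B$, we have $\partial_\sigma F\ge-\beta\nu E$ and $\mathcal LF\ge\beta E\nu$.

The mean of the bounded function $F$ therefore cannot decrease. At $\sigma=t$, $F$ vanishes in $B$ and is at most $1$ elsewhere, so

$$\Pr[\mathbf w(t)\notin B]\ge\langle F(\sigma_0,\mathbf w(\sigma_0))\rangle .$$

If $\sigma_0=0$, the right side is at least $\beta(0)\Pr[\mathbf w(0)\notin B]$. If $\sigma_0>0$, then $\int_{\sigma_0}^t\gamma=H$ and hence $\int_{\sigma_0}^t\nu\ge1$. In that case $F\ge(1-e^{-1})\beta(\sigma_0)$ everywhere. Both cases give Eq. (7), with $p=(1-e^{-1})e^{-H-C_3}/(1+C_1)$.

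It remains to establish Eqs. (15) and (16). Set $q_0=\min\{1/2,1/(2r^2)\}$ and $b=q_0/2$, and require $49\theta_0\le q_0$. For $0<q\le2q_0$,

$$g_-\ge\tfrac12,\qquad-\tfrac12\le g_-'\le-\tfrac14,\qquad\rho N\asymp q(q+\theta)e^{-\omega/\theta}. \tag{18}$$

In this range, raising $q$ by at most $48\theta$ therefore lowers $\rho N$ by at most a constant factor.

There are two regimes. If $\delta=t^{-1/3}$, Eq. (9) bounds the whole thermal rate by $C/t$. If $\delta=\theta$, it bounds the rate of thermal jumps with $q>q_0$ by $Ce^{-b/\theta}\le C/t$. These rates can be included in $\eta$.

For Eq. (15), observe that the allowed vectors $\mathbf q$ form a surface of revolution. Along a meridian, the arc length $\ell$ obeys

$$J(q)^2\equiv\left(\frac{d\ell}{dq}\right)^2=1+\frac{q^2g_\pm'^{\,2}}{v^2-g_\pm^2}. \tag{19}$$

The rate per $d\ell\,d\varphi$ is $\rho(N+\frac12\pm\frac12)/(2\pi vJ)$. A jump from outside $B'$ into $B$ has $q>10\delta$. We slide each such jump along its meridian by the arc length $5\delta$. This map is one-to-one and preserves $d\ell\,d\varphi$. Call the new phonon momentum $q'$.

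For emission, we slide toward smaller $q$, so that $q/2\le q'\le q$. Then $J$ decreases, because $g_+$ and $qg_+'$ are increasing functions. The factor $N+1$ does not decrease, and $\rho(q')\ge\rho(q)/4$. The rate density thus drops by at most a factor $4$.

For absorption, we need only treat $\delta=\theta$ and $q\le q_0$. We slide toward larger $q$, so that $q\le q'\le q+5\theta\le3q/2$. By Eq. (18), these momenta are allowed and $J(q')\le3J(q)$. The rate density again drops by at most a constant factor.

In both cases, $q$ and $\alpha$ are monotonic along the arc, and $q$ changes by at most a factor $2$. With $\bar q=\max(q,q')$,

$$\text{arc}\le|\Delta q|+\bar q\,|\Delta\alpha|,\qquad \text{chord}^2\ge(\Delta q)^2+\frac{2}{\pi^2}\,\bar q^2(\Delta\alpha)^2 .$$

By the Cauchy–Schwarz inequality, the arc is at most $(1+\pi^2/2)^{1/2}<5/2$ times the chord. The final velocity has therefore moved by more than $2\delta$ and by at most $5\delta$, so it now lies in $S$. This proves Eq. (15).

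For Eq. (16), note that $|\mathbf v-\mathbf v'|\le12\delta$, and that every jump from $\mathbf v$ with $q>2\delta$ leaves $B$. The right side of Eq. (8) is increasing and grows by at most a factor $8$ when $\varepsilon$ doubles. Hence $\Gamma(v')\lesssim\Gamma(v)+\delta^3$. Spontaneous jumps with $q\le2\delta$ have rate $\lesssim\delta^3$, and so do all thermal jumps. Thus

$$\Gamma_{\rm tot}(\mathbf v')\lesssim R(\mathbf v,B^c)+\delta^3 . \tag{20}$$

If $\delta=t^{-1/3}$, this is Eq. (16). If $\delta=\theta$, we distinguish three cases.

- If $v>2$, Eq. (8) gives $R(\mathbf v,B^c)\gtrsim1$ for small $\theta_0$. This absorbs the last term of Eq. (20).
- If $1-12\theta\le v\le2$, Eq. (18) allows absorption for all $48\theta\le q\le49\theta$. Then $R(\mathbf v,B^c)\gtrsim\theta^3$, with the same effect.
- If $v<1-12\theta$, then $v'<1$ and an atom at $\mathbf v'$ can only absorb. If it can absorb a momentum $q\le q_0$, then $v'\ge1/2$ and $g_-(q+48\theta)\le g_-(q)-12\theta\le v$. An atom at $\mathbf v$ can therefore absorb $q+48\theta$, and by Eq. (18) its rate is smaller by at most a constant factor. Momenta above $q_0$ are included in $\eta$.

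This completes the proof of Eqs. (16) and (7). The restriction $t\le e^{b/\theta}$ is natural. For $r>1$, atoms with $v<\sqrt{1-r^{-2}}$ undergo no one-phonon process at any temperature [4], so exponentially rare jumps can eventually matter. On such time scales, two-phonon scattering can no longer be neglected.

The constants in these proofs are far from optimal. To see the size of the effect, we add a leading-order calculation, which is not part of the proofs. Take square pulses that alternate quickly compared with the cooling, and assume $w\ll1$ and $rq\ll1$. The phonons then travel almost along the pulse axis, and the three components of $\mathbf w$ decouple.

For one component $x$, Eq. (3) allows the jump $x\to x'$ when $x+x'\ge0$ during the positive pulse, and when $x+x'\le0$ during the negative pulse. The rate averaged over a cycle is

$$\tfrac16(x'-x)^2\left[\frac1{e^{|x'-x|/\theta}-1}+\mathbf 1_{|x'|<|x|}\right]dx' . \tag{21}$$

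Integrating $x'^2-x^2$ against this rate gives

$$\frac{d\langle x^2\rangle}{dt}=8\zeta(5)\,\theta^5-\frac4{15}\langle|x|^5\rangle . \tag{22}$$

Since $\langle|x|^5\rangle\ge\langle x^2\rangle^{5/2}$, we obtain to this order, in ordinary units,

$$T_I\le mc^2\left(\frac{5t_*}{2t}\right)^{2/3}\ \ (T=0),\qquad T_I\le[30\zeta(5)]^{2/5}\,\frac{T^2}{mc^2}\approx4.0\,\frac{T^2}{mc^2}\ \ (t\to\infty). \tag{23}$$

The impurities become colder than their coolant when $T$ is below roughly $mc^2/4$. The applied force supplies the work that this requires.

Table I evaluates Eq. (23) for a $^{23}$Na condensate with $n_B=3\times10^{14}\,\mathrm{cm^{-3}}$ and a scattering length of 52 Bohr radii, for which $c=8.9$ mm/s. The lithium entries lie at the edge of the range of the expansion.

| Impurity | $mc^2$ | $t_*$ | $T_I$ after 1 s at $T=0$ | Final $T_I$ at $T=10$ nK |
|---|---|---|---|---|
| $^6$Li | 57 nK | 10 ms | 5 nK | 7 nK |
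| $^{40}$K | 380 nK | 0.33 ms | 3 nK | 1 nK |

*Table I. Leading-order upper estimates of the impurity temperature, for an illustrative $a_{IB}$ of 100 Bohr radii.*

Our results concern the kinetic equation, which we have not derived from the many-body dynamics. Its use requires smooth pulses, because an accelerated impurity radiates even below $c$ [11]. At a velocity $ac$ from the threshold, a phonon takes a time of order $1/(mc^2a^2)$ to form [3]. The drive should change by much less than $ac$ in this time, which suggests pulses much longer than $1/(mc^2a^3)$. Equation (5) permits pulse lengths of order $t_*/a^3$. At weak coupling, $t_*mc^2\gg1$, the two conditions are therefore compatible at every stage of the cooling.

The condensate must also be larger than the distance traveled in one pulse. For potassium at $a\approx0.1$, this distance exceeds 0.2 mm, which is probably the main practical obstacle. Additional scattering channels do not affect Eq. (6) if they obey the moment bounds in Eq. (9), since its proof uses nothing else about the thermal terms.

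In conclusion, the Landau velocity limits sympathetic cooling only if the impurities are left undriven. Uniform pulses of amplitude $c$ lower their temperature as $t^{-2/3}$, down to order $T^2/mc^2$. Within the one-phonon Boltzmann equation, and short of exponentially long times, no uniform force improves on the exponent or on the order of this floor. The best numerical constants, and the extension to degenerate or trapped impurities, remain open.

---

[1] E. Timmermans and R. Côté, Phys. Rev. Lett. **80**, 3419 (1998); arXiv:cond-mat/9707323.

[2] A. P. Chikkatur *et al.*, Phys. Rev. Lett. **85**, 483 (2000).

[3] K. K. Nielsen, L. A. Peña Ardila, G. M. Bruun, and T. Pohl, New J. Phys. **21**, 043014 (2019); arXiv:1806.09933.

[4] T. Lausch, A. Widera, and M. Fleischhauer, Phys. Rev. A **97**, 023621 (2018); arXiv:1708.09242.

[5] A. J. Daley, P. O. Fedichev, and P. Zoller, Phys. Rev. A **69**, 022306 (2004).

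[6] M. Kasevich and S. Chu, Phys. Rev. Lett. **69**, 1741 (1992).

[7] A. Griessner, A. J. Daley, S. R. Clark, D. Jaksch, and P. Zoller, Phys. Rev. Lett. **97**, 220403 (2006); arXiv:cond-mat/0607254.

[8] O. Lychkovskiy, Phys. Rev. A **91**, 040101(R) (2015); arXiv:1403.7408.

[9] Z. S. Gribnikov and V. A. Kochelap, Sov. Phys. JETP **31**, 562 (1970); see also Yu. G. Gurevich and S. I. Shevchenko, Sov. Phys. JETP **35**, 426 (1972).

[10] H. H. Bauschke and J. M. Borwein, SIAM Rev. **38**, 367 (1996).

[11] J. Suzuki, arXiv:gr-qc/0504141; V. M. Kovalev, A. N. Osipov, O. V. Kibis, and I. G. Savenko, arXiv:2608.07912.
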